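\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Orbital integrals with topologically nilpotent support: a short proof of a theorem of Waldspurger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} Let $G$ be a connected reductive group over a $p$-adic field, with $p$ large. Waldspurger determined the functions on its Lie algebra whose orbital integrals, together with those of the Fourier transform, vanish outside the topologically nilpotent set. They come from cuspidal character sheaves at the vertices of the building. We give a short proof under the same hypothesis on $p$. It uses the Bruhat--Tits fixed point theorem and a pair of orthogonal projections, and it does not use the homogeneity theorem for invariant distributions. The compatibility with endoscopy follows formally, and its version for distributions no longer needs a stronger hypothesis on $p$.

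\bigskip

{\bf Introduction}

\bigskip

Let $F$ be a finite extension of $\mathbb{Q}_p$ with residue field $\Fq$, and let $G$ be a connected reductive $F$-group with Lie algebra $\g$. As in \cite{W}, we assume
$$p\geq \max(2h+1,\ \mathrm{rk}(G)+2),$$
where $\mathrm{rk}(G)$ is the absolute rank and $h$ is the largest Coxeter number of a simple factor. A vertex $s$ of the reduced building determines two lattices $\g_{s,0+}\subset\g_{s,0}$ in $\g(F)$. Their quotient is a finite reductive Lie algebra $\g_s(\Fq)$, and we regard functions on it as functions on $\g(F)$ supported in $\g_{s,0}$. Let $FC(\g_s(\Fq))$ be the space of invariant functions on $\g_s(\Fq)$ which have nilpotent support and whose Fourier transform has nilpotent support. By a theorem of Lusztig \cite{L}, it is spanned by the characteristic functions of the Frobenius-stable cuspidal character sheaves with nilpotent support. We make no other use of character sheaves. Put
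$$fc(\g(F))=\sum_s FC(\g_s(\Fq))\subset C_c^\infty(\g(F)).$$

Let $I(\g(F))$ be $C_c^\infty(\g(F))$ modulo the functions whose regular semisimple orbital integrals $I^G(X,f)$ all vanish. Let $I_{cusp}(\g(F))$ be the subspace on which the non-elliptic ones vanish, and let $FC(\g(F))$ be the image of $fc(\g(F))$ in $I(\g(F))$. The first main result of \cite{W} is the following; the Fourier transform is normalized in Section \ref{operators}.

\begin{prop}
An element $f$ of $I(\g(F))$ belongs to $FC(\g(F))$ if and only if $I^G(X,f)=I^G(X,\hat f)=0$ for every regular semisimple $X$ which is not topologically nilpotent. Moreover $FC(\g(F))\subset I_{cusp}(\g(F))$.
\end{prop}

The space $I_{cusp}(\g(F))$ is a direct sum of subspaces $I_{cusp}(\g(F),\bG')$, indexed by the equivalence classes of elliptic endoscopic data of $G$. Let $FC(\g(F),\bG')$ be the intersection of $FC(\g(F))$ with the summand indexed by $\bG'$. When $G$ is quasi-split and $\bG'$ is the principal datum, it is written $FC^{st}(\g(F))$. The second main result of \cite{W} reads as follows.

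\begin{prop}
(i) $FC(\g(F))$ is the direct sum of the spaces $FC(\g(F),\bG')$.

(ii) If $G$ is quasi-split, every $F$-automorphism of $G$ preserves $FC^{st}(\g(F))$.

(iii) Transfer maps $FC(\g(F),\bG')$ bijectively onto $FC^{st}(\g'(F))^{\Aut(\bG')}$.
\end{prop}

The difficulty lies in the first proposition. Its proof in \cite{W}, the only one we know, rests on DeBacker's homogeneity theorem \cite[Theorem 2.1.5]{D}. It also needs a study of the variation of certain function spaces with the depth, a product formula for induced distributions, and a parametrization of an auxiliary space by Levi subgroups and cuspidal functions. We use none of these.

Let $P$ be multiplication by the characteristic function of the topologically nilpotent set, and let $Q$ be its conjugate by the Fourier transform. The problem is to find the common fixed vectors of $P$ and $Q$ in $I(\g(F))$. We show that the image of $PQ$ is spanned by functions on the finite Lie algebras $\g_s(\Fq)$ (Section \ref{image}). A minimal counterexample would produce two nilpotent elements that commute in a graded Lie algebra, and the fixed point theorem then yields a smaller counterexample (Section \ref{pairs}). On the finite Lie algebras, $P$ and $Q$ are orthogonal projections. Hence $(PQ)^n$ converges to a projection $\Pi$ of $I(\g(F))$ onto $FC(\g(F))$, and this gives the characterization (Section \ref{FC}).

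The second proposition follows because transfer commutes with $P$ and $Q$; here we rely on the same general theorems of endoscopy as \cite{W}. In Section \ref{distributions}, the projection $\Pi$ gives the corresponding statement for distributions, which \cite[\S12]{W} obtains only for $p\geq c(G)(2+\val_F(p))$.

Several ideas are borrowed. The statement of Section \ref{image} is a consequence of the homogeneity theorem, and the plan of shrinking the support of a test function by moving a point of the building comes from the work of Waldspurger and DeBacker on that theorem \cite{W1,D}. What differs here is the shrinking step, which DeBacker carries out with $\mathfrak{sl}_2$-triples. Our fixed point argument is a form of the principle of Kempf and Rousseau that the stabilizer of an unstable vector fixes a destabilizing direction \cite{K,R}. Commuting nilpotent pairs are familiar from the microlocal theory of character sheaves, see \cite{M}. Operators like $Q$ are studied in \cite{BKV}, and the iteration of $PQ$ is von Neumann's method of alternating projections.

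\section{Notation}\label{notation}

We write $\mathfrak{o}_F$, $\mathfrak{p}_F$ and $\val_F$ for the ring of integers, its maximal ideal and the valuation, which we extend to $\bar F$. For a reductive group $M$, the maximal split central torus is $A_M$. If $L'\subset L$ are lattices in $\g(F)$, then $C(L/L')$ is the space of functions supported in $L$ and invariant under translation by $L'$. We often abbreviate $I(\g(F))$ to $I$, and similarly for its variants. Statements are referred to by the number of their section.

Let $\B$ be the reduced building of $G$ over $F$, with its invariant metric. The points of the geodesic from $x$ to $z$ are written $(1-t)x+tz$, for $t\in[0,1]$. Some compact subset of $\B$ meets every $G(F)$-orbit, and the vertices form finitely many orbits. We use the fixed point theorem in the following form \cite[3.2]{BT}.

\medskip
(1) If $u$ lies in a compact subgroup of $G(F)$ and stabilizes a non-empty closed convex subset of $\B$, then $u$ fixes a point of that subset.
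\medskip

Orbital integrals are normalized by the square root of the Weyl discriminant. By \cite[Theorem 3.1]{HC}, the kernel of $C_c^\infty(\g(F))\to I$ is spanned by the functions $f-f\circ\Ad(g)$, $g\in G(F)$. Thus the linear forms on $I$ are the invariant distributions, and every operator commuting with $G(F)$ acts on $I$.

\section{Moy--Prasad lattices}\label{lattices}

This section recalls standard facts. For $x\in\B$ and $r\in\mathbb{R}$, let $\g_{x,r}$ be the Moy--Prasad lattice and put $\g_{x,r+}=\bigcup_{s>r}\g_{x,s}$. The quotient $\g_{x,0}/\g_{x,0+}$ is the Lie algebra $\g_x(\Fq)$ of the reductive quotient of the parahoric subgroup at $x$. We have $[\g_{x,r},\g_{x,s}]\subset\g_{x,r+s}$ and $\Ad(g)\g_{x,r}=\g_{gx,r}$.

By the hypothesis on $p$, the group $G$ splits over a tame Galois extension $F'$. The building $\B$ is a convex subset of the building over $F'$, and $\g_{x,r}$ is the intersection of $\g(F)$ with the corresponding lattice over $F'$. Suppose that $x$ lies in the apartment of a split maximal $F'$-torus $T$. Choose a suitable origin and root vectors $e_\alpha$. Then $H+\sum_\alpha c_\alpha e_\alpha$, with $H\in\mathfrak{t}(F')$, lies in the lattice of index $(x,r)$ exactly when
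$$\val_F(d\chi(H))\geq r\ \text{ for all }\chi\in X^*(T),\qquad \val_F(c_\alpha)+\alpha(x)\geq r\ \text{ for all }\alpha .$$
These conditions are affine in $(x,r)$, and any two points lie in a common apartment. Therefore
$$(1)\qquad \g_{x,a}\cap\g_{z,b}\subset\g_{(1-t)x+tz,\ (1-t)a+tb}\qquad(0\leq t\leq1).$$
For the same reason there is a constant $c$ such that $\g_{x,a}\subset\g_{y,a-c\,d(x,y)}$ for all $x,y,a$. The filtration at a given point $x$ has discrete jumps, so
$$(2)\qquad \g_{x,r+}\subset\g_{y,s+}\subset\g_{y,s}\subset\g_{x,r}\quad\text{for all $(y,s)$ close enough to $(x,r)$.}$$
The mock exponential map of \cite[\S\S1.5--1.6]{A} gives the next property.

\medskip
(3) Let $r>0$ and $Z\in\g_{x,r}$. There is $k\in G(F)$ fixing $x$ such that $\Ad(k)U\equiv U+[Z,U]$ modulo $\g_{x,0+}$ for all $U\in\g_{x,-r}$.
\medskip

The set of topologically nilpotent elements is $\g_{tn}=\bigcup_{x\in\B}\g_{x,0+}$. It is invariant, open and closed, and it has the following two descriptions (see \cite[\S3]{AD}; under our hypothesis all tori of $G$ are tame).

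\medskip
(4) Let $T$ be a maximal torus whose Lie algebra contains the semisimple part $X_{ss}$ of $X\in\g(F)$. Then $X\in\g_{tn}$ if and only if $\val_F(d\chi(X_{ss}))>0$ for all $\chi\in X^*(T)$.

\medskip
(5) For $Y\in\g_{x,0}$, the following are equivalent: $Y\in\g_{tn}$; the image of $Y$ in $\g_x(\Fq)$ is nilpotent; the coset $Y+\g_{x,0+}$ contains a nilpotent element of $\g(F)$.

\section{The operators $P$ and $Q$}\label{operators}

We normalize the Fourier transform as in \cite[\S\S3--4]{W}. Fix a character $\psi$ of $F$ which is trivial on $\mathfrak{p}_F$ but not on $\mathfrak{o}_F$. Fix a non-degenerate invariant symmetric bilinear form on $\g(F)$ such that, for all $x$ and $r$,
$$(1)\qquad \{U\in\g(F):\ \langle U,\g_{x,r}\rangle\subset\mathfrak{p}_F\}=\g_{x,(-r)+}.$$
Put $\hat f(Y)=\int f(U)\psi(\langle U,Y\rangle)\,dU$, with the self-dual measure. The Fourier transform acts on $I$, and it preserves $I_{cusp}$ because it commutes with parabolic descent. Define operators $P$ and $Q$ on $C_c^\infty(\g(F))$ by
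$$Pf=\mathbf{1}_{\g_{tn}}f,\qquad \widehat{Qf}=P\hat f .$$
They are self-adjoint idempotents for the $L^2$ scalar product. They commute with $G(F)$, so they act on $I$, where they preserve $I_{cusp}$. If $P$ and $Q$ act on a space $V$, we write $V^{P,Q}$ for their common fixed vectors. Since $I^G(X,Pf)=\mathbf{1}_{\g_{tn}}(X)I^G(X,f)$, the vanishing conditions in the first proposition of the introduction say exactly that $f\in I^{P,Q}$.

Put $E_x=C(\g_{x,0}/\g_{x,0+})$. By (1), the Fourier transform preserves $E_x$ and restricts to the Fourier transform of $\g_x(\Fq)$. By \ref{lattices}(5), $P$ acts on $E_x$ as multiplication by the characteristic function of the nilpotent cone. Hence $P$ and $Q$ preserve $E_x$ and its subspace $E_x^{inv}$ of functions invariant under the parahoric subgroup. For a vertex $s$ we have, by definition,
$$(2)\qquad FC(\g_s(\Fq))=(E_s^{inv})^{P,Q}.$$
Let $\mathcal{E}\subset I$ be the image of $\sum_{x\in\B}E_x$. It is stable under $P$ and $Q$.

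\section{A lemma on commuting pairs}\label{pairs}

\begin{lem}
Let $x\in\B$ and $r>0$. Let $X\in\g_{x,-r}$ be topologically nilpotent and let $Y\in\g_{x,0}$ be nilpotent. Assume that $[X,Y]\in\g_{x,(-r)+}$. Then every neighbourhood of $x$ contains a point $y$ such that $X\in\g_{y,(-r)+}$ and $Y\in\g_{y,0}$.
\end{lem}

Proof. Put $u=\exp(Y)$, an element of the compact subgroup $\exp(\mathfrak{o}_FY)$ of $G(F)$. Roots have height between $1-h$ and $h-1$, so $(\ad Y)^{2h-1}=0$. Thus
$$(1)\qquad \Ad(u)=\sum_{j=0}^{2h-2}\frac{(\ad Y)^j}{j!},\qquad \ad Y=-\sum_{j=1}^{2h-2}\frac{(1-\Ad(u))^j}{j},$$
and all the denominators are prime to $p$. We first show that

\medskip
(2) if $u$ fixes a point $y\in\B$, then $Y\in\g_{y,0}$.
\medskip

Extending scalars to $F'$, we may assume that $G$ is split. The lattice $\g_{y,0}$ is stable under $\Ad(u)$, hence under $\ad Y$ by (1). Choose a Borel subalgebra whose nilradical contains $Y$. By the Iwasawa decomposition, $y$ lies in the apartment of a maximal torus of the corresponding Borel subgroup. Write $Y=\sum_{\alpha>0}Y_\alpha$ with respect to this torus. The element $H_\alpha=d\alpha^\vee(1)$ lies in $\g_{y,0}$. So does $[H_\alpha,Y]$, and so does its $\alpha$-component $2Y_\alpha$. As $p\neq2$, this proves (2).

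Now consider the coset $S=X+\g_{x,(-r)+}$. The operator $\ad Y$ preserves $\g_{x,(-r)+}$ and sends $X$ into it. By (1), $\Ad(u)S=S$. Choose $z$ with $X\in\g_{z,0+}$, and put $x'=(1-t)x+tz$ with $t>0$ small. Then $X\in\g_{x',(-r)+}$ by \ref{lattices}(1), and $\g_{x,(-r)+}\subset\g_{x',(-r)+}$ by \ref{lattices}(2). Hence $S\subset\g_{x',a}$ for some $a>-r$. The set
$$C=\{y\in\B:\ S\subset\g_{y,a}\}$$
contains $x'$ and is stable under $u$. It is convex by \ref{lattices}(1) and closed by \ref{lattices}(2). By \ref{notation}(1), $u$ fixes a point $y_1\in C$. We have $X\in\g_{y_1,a}$, and $Y\in\g_{y_1,0}$ by (2). By \ref{lattices}(1) again, every point $y=(1-t)x+ty_1$ with $0<t\leq1$ has the two required properties. $\square$

\section{The image of $PQ$}\label{image}

\begin{prop}
We have $PQ(I)\subset\mathcal{E}$.
\end{prop}

Proof. Let $\ell$ be a linear form on $I$ which vanishes on $\mathcal{E}$, and put $D=\ell\circ P$. This is an invariant distribution supported in $\g_{tn}$, and it vanishes on every $E_x$. We must show that $D\circ Q=0$. For $x\in\B$ and $r\geq0$, put
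$$V_{x,r}=\{\varphi\in C(\g_{x,-r}/\g_{x,0+}):\ Q\varphi=\varphi\}.$$
For any $f$, the support of $\widehat{Qf}$ is a finite disjoint union of compact open sets, each contained in some $\g_{x,0+}$. So $Qf$ is a finite sum of elements of spaces $V_{x,r}$. It is therefore enough to show that the set
$$\Omega=\{(x,r)\in\B\times[0,\infty):\ D(V_{x,r})\neq0\}$$
is empty.

Suppose that it is not. By \ref{lattices}(2), $V_{y,s}\subset V_{x,r}$ for $(y,s)$ close to $(x,r)$, so $\Omega$ is closed. It is also stable under $G(F)$, which acts cocompactly on $\B$. We can thus choose $(x,r)\in\Omega$ with $r$ minimal. Since $V_{x,0}\subset E_x$, we have $r>0$.

The space $C(\g_{x,-r}/\g_{x,0+})$ is spanned by the functions
$$\varphi_{X,Y}(U)=\mathbf{1}_{X+\g_{x,0}}(U)\,\psi(-\langle U,Y\rangle),\qquad X\in\g_{x,-r},\quad Y\in\g_{x,0}.$$
Up to a scalar, $\varphi_{X,Y}$ depends only on the cosets $X+\g_{x,0}$ and $Y+\g_{x,0+}$. The first coset is its support, and the second is the support of its Fourier transform. By \ref{lattices}(5), $Q$ fixes $\varphi_{X,Y}$ if the second coset contains a nilpotent element, and kills it otherwise. Hence there is a function $\varphi=\varphi_{X,Y}$ with $Y$ nilpotent and $D(\varphi)\neq0$. Its support must meet $\g_{tn}$, so we may take $X\in\g_{tn}$. We claim that
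$$(1)\qquad [X,Y]\in\g_{x,(-r)+}.$$
Let $Z\in\g_{x,r}$ and take $k$ as in \ref{lattices}(3). Then $\Ad(k)$ preserves the coset $X+\g_{x,0}$, and $\Ad(k)U\equiv U+[Z,X]$ modulo $\g_{x,0+}$ for $U$ in this coset. Therefore
$$\varphi\circ\Ad(k)=\psi(-\langle[Z,X],Y\rangle)\,\varphi=\psi(-\langle Z,[X,Y]\rangle)\,\varphi .$$
Since $D$ is invariant and $D(\varphi)\neq0$, the scalar equals $1$. This holds for all $Z\in\g_{x,r}$, and (1) follows from \ref{operators}(1).

Lemma \ref{pairs} now provides a point $y$ with $X\in\g_{y,(-r)+}$ and $Y\in\g_{y,0}$. We take it so close to $x$ that \ref{lattices}(2) gives
$$\g_{x,0}\subset\g_{x,(-r)+}\subset\g_{y,(-r)+},\qquad \g_{x,0+}\subset\g_{y,0}.$$
Then $\varphi$ is supported in $\g_{y,(-r)+}$, which equals $\g_{y,-s}$ for some $s\in[0,r)$. Also $\hat\varphi$ is supported in $\g_{y,0}$, that is, $\varphi$ is invariant under $\g_{y,0+}$. Thus $\varphi\in V_{y,s}$ and $(y,s)\in\Omega$. This contradicts the minimality of $r$. $\square$

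\section{The space $FC(\g(F))$}\label{FC}

We can now prove the first proposition of the introduction, in a slightly more precise form.

\begin{prop}
(i) For every $f\in I$, the sequence $((PQ)^nf)_{n\geq1}$ lies in the finite-dimensional space $\mathcal{E}$ and converges to an element $\Pi f$ of $FC(\g(F))$.

(ii) We have $FC(\g(F))=I^{P,Q}$.

(iii) We have $FC(\g(F))\subset I_{cusp}$.
\end{prop}

Proof. Let $E$ be the external orthogonal sum of the spaces $E_s^{inv}$, where $s$ runs through representatives of the $G(F)$-orbits of vertices. It is a finite-dimensional Hilbert space on which $P$ and $Q$ are orthogonal projections. The natural map $\iota:E\to I$ commutes with $P$ and $Q$, and $\iota(E^{P,Q})=FC(\g(F))$ by \ref{operators}(2). Moreover $\iota(E)=\mathcal{E}$. Indeed, $E_x\subset E_s$ when $s$ is a vertex of the closure of the facet of $x$, and the class of a function in $I$ is unchanged by conjugation or by averaging over a parahoric subgroup.

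For $w\in E$, the equality $\|PQw\|=\|w\|$ forces $Qw=w$ and then $Pw=w$. The orthogonal complement of $E^{P,Q}$ is stable under $P$ and $Q$, so $PQ$ has norm less than $1$ on it. Hence $(PQ)^nw$ converges to the orthogonal projection of $w$ on $E^{P,Q}$. By Proposition \ref{image}, $PQf=\iota(w)$ for some $w\in E$, and (i) follows.

If $f\in I^{P,Q}$, the sequence in (i) is constant, so $f=\Pi f\in FC(\g(F))$. The opposite inclusion follows from \ref{operators}(2). This proves (ii).

For (iii), let $f\in fc(\g(F))$, so that $f$ and $\hat f$ are supported in $\g_{tn}$. Let $R=MN$ be a proper parabolic subgroup, and put $f_R(X)=\int_{\mathfrak{n}(F)}f(X+U)\,dU$ for $X\in\m(F)$. The Fourier transform of $f_R$ on $\m(F)$ is a multiple of $(\hat f)_R$. The semisimple parts of $X+U$ and $X$ are conjugate, so by \ref{lattices}(4) both $f_R$ and its Fourier transform are supported in $\m_{tn}$.

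Choose an indivisible cocharacter $\lambda$ of the non-trivial torus $A_M$, and put $Z=d\lambda(1)$. This element lies in $\m_{x,0}$ for every point $x$ of the building of $M$, so $\langle Z,\m_{tn}\rangle\subset\mathfrak{p}_F$. Hence $f_R$ is invariant under translation by $Z$. On the other hand, every maximal torus of $M$ has a character $\chi$ with $d\chi(Z)=1$. By \ref{lattices}(4), $X$ and $X+Z$ are never both in $\m_{tn}$. Therefore $f_R=0$. The same holds for all conjugates of $f$, so the usual descent formula gives $I^G(X,f)=0$ for every regular semisimple $X$ lying in $\m(F)$. Every non-elliptic $X$ lies in such a subalgebra. $\square$

\medskip
A linear map on a finite-dimensional space is continuous. So (i) has the following consequence.

\medskip
(1) If a linear map defined on $I$ takes the same value at all the $(PQ)^nf$, $n\geq0$, then it takes this value at $\Pi f$.

\section{Endoscopy}\label{endoscopy}

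When $G$ is quasi-split, let $SI(\g(F))$ be the quotient of $I$ by the elements whose regular stable orbital integrals $S^G(X,f)$ vanish. Let $SI_{cusp}(\g(F))$ be the subspace on which the non-elliptic ones vanish.

For general $G$, fix representatives $\bG'$ of the classes of elliptic endoscopic data, and transfer factors $\Delta$. Each endoscopic group $G'$ satisfies our hypothesis on $p$, since it has the same rank as $G$ and its Coxeter numbers are at most $h$. We give $\g'(F)$ the invariant form which agrees with that of $\g(F)$ on corresponding Cartan subalgebras; it again satisfies \ref{operators}(1). We use the following general theorems, which are also the starting point of \cite[\S10]{W}.

\medskip
(1) There is a transfer map $t_{\bG'}:I(\g(F))\to SI(\g'(F))$, characterized by $S^{G'}(X',t_{\bG'}f)=\sum_X\Delta(X',X)I^G(X,f)$ for $G$-regular $X'$. The Fourier transform acts on $SI(\g'(F))$ and commutes with $t_{\bG'}$ up to a non-zero constant. See \cite{W2,N} and \cite[Theorem 4.1.3]{KV}.

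\medskip
(2) Let $I_{cusp}(\g(F),\bG')$ be the subspace of $I_{cusp}$ killed by all $t_{\bG''}$ with $\bG''\neq\bG'$. Then $I_{cusp}$ is the direct sum of these subspaces, and $t_{\bG'}$ maps $I_{cusp}(\g(F),\bG')$ bijectively onto $SI_{cusp}(\g'(F))^{\Aut(\bG')}$. If $G$ is quasi-split and $\bG$ is the principal datum, then $t_{\bG}$ is the projection $I\to SI$. The corresponding summand is the space $I^{st}_{cusp}$ of cuspidal elements whose orbital integrals are constant on stable classes, and $t_{\bG}$ identifies it with $SI_{cusp}$. See \cite[I.4.11]{MW}, where the action of $\Aut(\bG')$ is that of \cite[I.2.6]{MW}.

\begin{prop}
The second proposition of the introduction holds. Moreover, if $G$ is quasi-split, the image of $FC^{st}(\g(F))$ in $SI(\g(F))$ is $SI(\g(F))^{P,Q}$.
\end{prop}

Proof. By \ref{lattices}(4), topological nilpotence is preserved by stable conjugacy and by the correspondence between $X'$ and $X$. So $P$ acts on $SI(\g'(F))$ and commutes with $t_{\bG'}$. By (1), the same is true of $Q$, since the constant cancels. Each summand in (2) is therefore stable under $P$ and $Q$. By Proposition \ref{FC}, $FC(\g(F))=I_{cusp}^{P,Q}$. Taking common fixed vectors in (2) gives assertion (i), together with bijections
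$$t_{\bG'}:\ FC(\g(F),\bG')\longrightarrow SI_{cusp}(\g'(F))^{\Aut(\bG')}\cap SI(\g'(F))^{P,Q}.$$
For a quasi-split group and its principal datum, this identifies $FC^{st}$ with $SI_{cusp}^{P,Q}$. Applying this case to $G'$, we see that the right-hand side above is $FC^{st}(\g'(F))^{\Aut(\bG')}$. This is assertion (iii).

The image of $P$ on $C_c^\infty(\g(F))$ is $C_c^\infty(\g_{tn})$. The image of $Q$ is spanned by the functions invariant under translation by some $\g_{x,0}$. Neither description involves the bilinear form, so both spaces are preserved by automorphisms of $G$. The intersection of their images in $I$ is $I^{P,Q}$. Automorphisms also preserve $I^{st}_{cusp}$, which proves (ii).

Finally, let $G$ be quasi-split and let $f\in I$ lift an element of $SI^{P,Q}$. All the $(PQ)^nf$ lift the same element, and so does $\Pi f$ by \ref{FC}(1). Since $\Pi f$ is cuspidal, $SI^{P,Q}=SI_{cusp}^{P,Q}$. $\square$

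\section{Distributions}\label{distributions}

The elliptic scalar product on $I_{cusp}$ is the positive definite form
$$J^G(f,\varphi)=\int_{\g_{ell}}\varphi(X)\int_{A_G(F)\backslash G(F)}\overline{f(\Ad(g)X)}\,dg\,dX,$$
where $\g_{ell}$ is the set of regular elliptic elements of $\g(F)$. By \cite[I.4.17]{MW}, the decomposition \ref{endoscopy}(2) is orthogonal, and there are constants $c(G,\bG')>0$ such that
$$(1)\qquad J^G(f,\varphi)=c(G,\bG')\,J^{G'}(t_{\bG'}f,t_{\bG'}\varphi)\quad\text{for }f,\varphi\in I_{cusp}(\g(F),\bG').$$
To $f\in fc(\g(F))$ one attaches, as in \cite[\S7]{W}, the invariant distribution defined by the convergent iterated integral
$$D^G_f(\varphi)=\int_{A_G(F)\backslash G(F)}\left(\int_{\g(F)}\varphi(X)\,\overline{f(\Ad(g)X)}\,dX\right)dg .$$
The operators $P$ and $Q$ are self-adjoint and fix all conjugates of $f$. Hence $D^G_f\circ P=D^G_f\circ Q=D^G_f$. In particular the Fourier transform of $D_f^G$ is supported in $\g_{tn}$, which lies in the union of the conjugates of a compact set. By \cite[Theorem 4.4]{HC}, $D^G_f$ is then given by a locally integrable function. For $\varphi$ supported in $\g_{ell}$, the two integrations can be exchanged, and this identifies that function on $\g_{ell}$. Weyl's integration formula now shows that $D^G_f(\varphi)=J^G(f,\varphi)$ for cuspidal $\varphi$. Together with \ref{FC}(1), this gives
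$$(2)\qquad D^G_f(\varphi)=J^G(f,\Pi\varphi)\quad\text{for all }\varphi\in I .$$
Thus $f\mapsto D^G_f$ induces an injective antilinear map from $FC(\g(F))$ to the invariant distributions.

\begin{prop}
(i) If $G$ is quasi-split and $f\in FC^{st}(\g(F))$, then $D^G_f$ is stable, that is, it factors through $SI(\g(F))$.

(ii) If $f\in FC(\g(F),\bG')$ and $f'=t_{\bG'}f$, then $D^G_f=c(G,\bG')\,D^{G'}_{f'}\circ t_{\bG'}$.
\end{prop}

Proof. Suppose that $\varphi$ has image $0$ in $SI$. Then so has $\Pi\varphi$, by \ref{FC}(1). The component of $\Pi\varphi$ in $I^{st}_{cusp}$ is therefore zero, and $D^G_f(\varphi)=0$ by (2). This proves (i).

By (i) applied to $G'$, the right-hand side of (ii) makes sense. Both sides are unchanged by composition with $P$ or $Q$, hence with $\Pi$. So it suffices to evaluate them at an element $\varphi$ of one of the spaces $FC(\g(F),\bG'')$. If $\bG''\neq\bG'$, both values are $0$. If $\bG''=\bG'$, their equality is (1). $\square$

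\end{document}
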